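\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,slashed,cite,hyperref}
\allowdisplaybreaks[1]
\newcommand{\T}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vfill
\begin{center}
{\Large\bf The Melnikov-Vainshtein regime at dimension five\\[2mm]
and its first power correction to the muon $g-2$}
\end{center}
\vfill
\begin{abstract}
Data-driven evaluations of the hadronic light-by-light contribution to the muon $g-2$ use an operator product expansion (OPE) when two photon virtualities are much larger than the third. This expansion has been worked out through dimension four and order $\alpha_s$, which determines the leading power of the $g-2$ integrand. We extend it to dimension five at lowest order in $\alpha_s$, including quark masses and the photon and gluon operators. Applying the same expansion to the muon line, we obtain the first power correction to the integrand in closed form, valid also when the third virtuality is nonperturbative. We show that the previously observed cancellation of the dimension-four form factors at leading power holds to all orders in $\alpha_s$ and for massive quarks. Known deep-inelastic results then fix the leading power through four loops for the flavor nonsinglet and three loops for the singlet. The results are checked against a direct quark-loop calculation, an exact $g-2$ kernel and a three-loop QED coefficient.
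\end{abstract}
\vfill
\end{titlepage}

\tableofcontents

\section{Introduction}

The light-quark electromagnetic current $J^\mu=\sum_{q=u,d,s}e_q\,\bar q\gamma^\mu q$ defines the hadronic light-by-light (HLbL) tensor through
\begin{equation}
\Pi^{\mu_1\mu_2\mu_3\mu_4}=-i\left(\prod_{i=1}^3\int d^4x_i\,e^{-iq_ix_i}\right)
\langle0|T\,J^{\mu_1}(x_1)J^{\mu_2}(x_2)J^{\mu_3}(x_3)J^{\mu_4}(0)|0\rangle\,.
\end{equation}
With the fourth photon soft, it gives the contribution $a_\mu^{\rm HLbL}$ to the muon anomalous magnetic moment as an integral over three Euclidean virtualities $Q_i^2$~\cite{Aldins,CHPS}. The present status is reviewed in Ref.~\cite{WP}. A sum over hadronic states is practical only at low virtualities and has to be matched to QCD at high ones. When all $Q_i$ are large, the appropriate expansion starts with the quark loop~\cite{SD3}.

We consider the corner, or Melnikov-Vainshtein, regime $Q_{1,2}\gg Q_3,\Lambda_{\rm QCD}$. The operator product expansion (OPE) of the two hard currents begins at dimension $D=3$ with the axial current, whose matrix element contains two form factors $\omega_{L,T}(q_3^2)$~\cite{MV}. Bijnens, Hermansson-Truedsson and Rodr\'iguez-S\'anchez constructed the OPE through $D=4$~\cite{BHR1} and later added the order-$\alpha_s$ corrections~\cite{BHR2}, confirming the factor $1-\alpha_s/\pi$ anticipated in Ref.~\cite{LP}.

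Ref.~\cite{BHR2}, the closest work to ours, also inserted these results into the $g-2$ integral. The new $D=4$ form factors enter individual terms at the leading power, but were found to cancel in the sum. This was established by explicit calculation, with the $D=4$ terms taken in the chiral limit. The cancellation supports the use of $\omega_{L,T}$ in dispersive evaluations~\cite{HSZ} and is relevant for tensor-meson contributions~\cite{Mager}. To our knowledge it has not been shown to hold in general, and the first nonvanishing correction to the integrand has not been derived. That correction requires the OPE at $D=5$.

Our aim is to supply both. The main results are the $D=5$ term of the OPE, Eqs.~(\ref{eq:T5q}), (\ref{eq:T5X}) and (\ref{eq:B}), and the corner contribution to $a_\mu^{\rm HLbL}$ through next-to-leading power, Eqs.~(\ref{eq:main})--(\ref{eq:OmT}). As in Refs.~\cite{MV,BHR1,BHR2}, we assume the standard OPE with perturbative Wilson coefficients. No model is used for the matrix elements.

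Sec.~\ref{sec:gen} writes $a_\mu^{\rm HLbL}$ in a form that treats quarks and muon alike. Sec.~\ref{sec:ope} derives the OPE, and Sec.~\ref{sec:amu} turns it into the formula for $g-2$. Sec.~\ref{sec:pert} contains the perturbative limit and three checks. The nonperturbative input is identified in Sec.~\ref{sec:np}, and we conclude in Sec.~\ref{sec:concl}.

\section{Generalities and notation}
\label{sec:gen}

We work in Euclidean space. Antisymmetrized products of Dirac matrices are written $\gamma_{\mu\nu}$ and $\gamma_{\mu\alpha\nu}=\epsilon_{\mu\alpha\nu\rho}\gamma_\rho\gamma_5$, and $\tilde X_{\mu\nu}=\frac12\epsilon_{\mu\nu\alpha\beta}X_{\alpha\beta}$. A vector in place of an index denotes contraction. A superscript $\perp v$ projects all free indices orthogonally to $v$.

The Dirac operator is $\slashed D+m$ with $D_\mu=\partial_\mu-iX_\mu$. Here $X_\mu$ is the sum of the gluon and photon fields with their couplings included, and $X_{\mu\nu}$ is its field strength. We set
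\begin{equation}
\Sigma=\tfrac i2\gamma_{\alpha\beta}X_{\alpha\beta}\,,\qquad
I_\beta=D_\alpha X_{\alpha\beta}\,,\qquad
\tau_{\alpha\beta}=X_{\alpha\gamma}X_{\beta\gamma}-\tfrac14\delta_{\alpha\beta}X^2\,,
\end{equation}
where $X^2=X_{\alpha\beta}X_{\alpha\beta}$. The color trace is denoted by tr.

The operator to be expanded is
\begin{equation}
\T_{\mu\nu}=\int d^4x\,e^{-ikx}\,J_\mu(y+x/2)\,J_\nu(y-x/2)\,.
\end{equation}
The other two photons form the background $e_q(\frac12y_\nu F_{\nu\mu}+\xi_\mu e^{iQy})$, with $F$ constant and $\xi\cdot Q=0$. By the matrix element of an operator we mean the part of its expectation value at $y=0$ that is linear in both $F$ and $\xi$. We denote it by the same symbol as the operator. Total derivatives are written $\partial$, and $h=-\frac i2\partial=Q/2$. The three virtualities are $(k\pm h)^2$ and $Q^2$, so that $k^2=\hat Q^2$ and $Q^2=Q_3^2$ in the notation of Ref.~\cite{BHR1}.

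For an axial vector, a scalar and a symmetric traceless tensor, covariance allows
\begin{align}
O_\rho&=\frac{1}{4\pi^2}\left(W_L\,E^L_\rho+W_T\,E^T_\rho\right),\qquad
E^L_\rho=\frac{Q_\rho\tilde F_{Q\xi}}{Q^2}\,,\quad E^T_\rho=\tilde F_{\rho\xi}-E^L_\rho\,,\nonumber\\
O&=\frac{i}{4\pi^2}\,W_S\,F_{Q\xi}\,,\nonumber\\
O_{\alpha\beta}&=\frac{i}{4\pi^2}\Big[W_2\left(\xi_\alpha F_{Q\beta}+\xi_\beta F_{Q\alpha}-\tfrac23\delta^{\perp Q}_{\alpha\beta}F_{Q\xi}\right)
+W_1\left(Q_\alpha F^{\perp Q}_{\beta\xi}+Q_\beta F^{\perp Q}_{\alpha\xi}\right)\nonumber\\
&\qquad\quad+W_0\left(Q_\alpha Q_\beta/Q^2-\tfrac13\delta^{\perp Q}_{\alpha\beta}\right)F_{Q\xi}\Big]\,.\label{eq:ff}
\end{align}
We write $W_i[O]$ for the form factors of an operator $O$. For the current $\sum_qe_q^2\bar q\gamma_\rho\gamma_5q$ one has $W_{L,T}=-\cN Q^2\omega_{L,T}$ in the normalization of Ref.~\cite{BHR1}, where $\cN=N_c\sum_qe_q^4$.

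Since the hadronic tensor is already linear in $F$, the muon can be taken in forward kinematics~\cite{Aldins}. Its momentum is $p=im_\mu u$, and the unit vector $u$ may be averaged over. We project on the magnetic moment by replacing $\bar\psi\Gamma\psi$ with $\Tr\Gamma\varrho$, where
\begin{equation}
\varrho=\frac{1+\slashed u}{2}\,\Sigma_F\,\frac{1+\slashed u}{2}
=\frac i2(1+\slashed u)\,\tilde F_{u\beta}\gamma_\beta\gamma_5\,,\qquad
\Sigma_F=\tfrac i2\gamma_{\alpha\beta}F_{\alpha\beta}\,.
\end{equation}
We then sum over the six orientations of $F$, with $\sum F_{\alpha\beta}F_{\gamma\delta}=\delta_{\alpha\gamma}\delta_{\beta\delta}-\delta_{\alpha\delta}\delta_{\beta\gamma}$. The Pauli term $a_\mu\bar\psi\Sigma_F\psi/(2m_\mu)$ in the Lagrangian gives the projected amplitude $-3a_\mu/m_\mu$.

Primes will denote operators built from the muon field, with momenta $(-k,-h)$. Their matrix elements are taken in the state $\varrho$, to first order in the photon $\xi_\mu e^{-iQy}$. Three-photon exchange equals $(-4\pi\alpha)^3/3!$ times the propagators and the product of two three-current correlators. Each matrix element is $i$ times such a correlator, so
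\begin{equation}\label{eq:sym}
a_\mu^{\rm HLbL}=-\frac{m_\mu(4\pi\alpha)^3}{18}\int\frac{d^4k\,d^4Q}{(2\pi)^8}
\sum_{F,\xi}\frac{\T_{\mu\nu}\T'_{\mu\nu}}{Q^2(k+h)^2(k-h)^2}\,.
\end{equation}
The sum runs over three unit vectors $\xi$ orthogonal to $Q$. This is the usual integrand~\cite{CHPS}, symmetrized in the three photons. Its three corners are therefore equal.

\section{The two-current OPE}
\label{sec:ope}

Let $\T^{(D)}$ collect the operators of dimension $D$, counting quark masses as part of the operator. It scales as $|k|^{2-D}$ up to logarithms. We write $n=k/|k|$ and use $\langle\dots\rangle$ for averages over directions.

To every order in $\alpha_s$ the OPE is invariant under $q\to\gamma_5q$, $\bar q\to-\bar q\gamma_5$, $m\to-m$. Derivatives, field strengths and chirality-conserving bilinears are even under this transformation, and their number of Lorentz indices equals their dimension modulo two. Masses and chirality-flipping bilinears are odd, and for them the two numbers differ. An allowed operator therefore has $D$ indices modulo two, and its coefficient has parity $(-1)^D$ in $k$. Bose symmetry, $\T_{\mu\nu}(k)=\T_{\nu\mu}(-k)$, then gives
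\begin{equation}\label{eq:parity}
\T^{(D)}_{\mu\nu}=(-1)^D\,\T^{(D)}_{\nu\mu}\,.
\end{equation}

\subsection{Dimensions $D=3$ and $D=4$ to all orders in $\alpha_s$}

The unit operator has no matrix element in our sense. Charge conjugation excludes $F$, its derivatives and the vector currents. For $D\le3$ only axial currents remain, and they admit one structure,
\begin{equation}\label{eq:T3}
\T^{(3)}_{\mu\nu}=-\frac{2i}{k^2}\,\epsilon_{\mu k\nu\rho}\,\cA_\rho\,,\qquad
\cA_\rho=C_{\rm ns}\sum_q\left(e_q^2-\tfrac29\right)\bar q\gamma_\rho\gamma_5q+\tfrac29\,C_{\rm s}\,\hat A_\rho\,.
\end{equation}
Here $\hat A$ is the renormalization-group invariant singlet axial current. Wilson coefficients do not depend on the external states. Thus $C_{\rm ns}$ and $C_{\rm s}$ are the coefficients of the Bjorken and Ellis-Jaffe sum rules~\cite{LRV,BCK}. For three flavors and $a=\alpha_s(k^2)/\pi$,
\begin{align}
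C_{\rm ns}&=1-a-3.583\,a^2-20.22\,a^3-175.7\,a^4+\dots\,,\nonumber\\
C_{\rm s}&=1-\tfrac13a-0.550\,a^2-4.447\,a^3+\dots\,.\label{eq:Bj}
\end{align}
This universality was used at one loop for the HLbL in Ref.~\cite{LP}, and at higher orders for the $\gamma W$ box in Ref.~\cite{MS}.

Current conservation, $(k+h)_\mu\T_{\mu\nu}=0$, implies $k_\mu\T^{(4)}_{\mu\nu}=-h_\mu\T^{(3)}_{\mu\nu}$. Since $\T^{(4)}$ is symmetric, this fixes all of it except the part transverse to $n$. That part has spin 0 or 2 under rotations that leave $n$ fixed.

Operators with $D=4$ belong to the representations $(0,0)$, $(1,0)\oplus(0,1)$, $(1,1)$ and $(2,0)\oplus(0,2)$. They supply one, zero, two and one transverse structures, respectively. Pseudoscalars and $(1,1)$ pseudotensors are excluded by parity. Hence
\begin{align}
k^2\,\T^{(4)}_{\mu\nu}={}&4i\left(n_\mu b_{\nu n}+n_\nu b_{\mu n}\right)+2\,\cS\,\delta^{\perp n}_{\mu\nu}
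-4\left(\Theta^{\perp n}_{2,\mu\nu}+\delta^{\perp n}_{\mu\nu}\Theta_{2,nn}\right)\nonumber\\
&+4\,\delta^{\perp n}_{\mu\nu}\Theta_{L,nn}+\mathcal C_{\mu n\nu n}\,,
\qquad\qquad b_{\alpha\beta}=-\tfrac12\epsilon_{\alpha\beta h\rho}\cA_\rho\,.\label{eq:T4}
\end{align}
The tensors $\Theta_{2,L}$ are symmetric and traceless. The tensor $\mathcal C$ is the $(2,0)\oplus(0,2)$ part of two field strengths, and we shall not need its coefficient.

The other coefficients can be identified at $h=0$. Those in $\cS$ are the condensate coefficients of the vacuum polarization~\cite{SVZ}. Those in $\Theta_2$ and $\Theta_L$ are the second moments of the coefficient functions of $F_2$ and $F_L$. These are known through three loops for the quark and gluon operators~\cite{LNRV} and for the photon operator~\cite{MVV}. Keeping the lowest order of each coefficient,
\begin{gather}
\cS=\sum_qe_q^2\left(m_q\bar qq+\frac{\tr X^2}{48\pi^2}\right),\nonumber\\
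\Theta_2=\sum_qe_q^2\left(\Theta^q+\frac{4\ell-3}{48\pi^2}\,\tr\tau\right),\qquad
\Theta_L=\sum_qe_q^2\,\frac{\tr\tau}{12\pi^2}\,.\label{eq:LO4}
\end{gather}
Here $\ell=\ln(k^2/\mu^2)$, and $\Theta^q$ is the symmetric traceless part of $\frac12\bar q\gamma_\alpha(\overrightarrow D-\overleftarrow D)_\beta q$ in the $\overline{\rm MS}$ scheme.

\subsection{Dimension $D=5$: quark operators}

In the rest of this section we treat one flavor and omit the factor $e_q^2$. Let $P=-iD$, and let $\bar q\,\Gamma(P)\,q$ stand for the local operator whose Fourier component is $\int d^4y\,\bar q\,e^{-ihy}\Gamma(P)e^{-ihy}q$. Contracting one pair of quark fields gives
\begin{equation}\label{eq:tree}
\T_{\mu\nu}=-i\,\bar q\,\gamma_\mu\frac{1}{\slashed k+\slashed P-im}\gamma_\nu\,q+(\mu\leftrightarrow\nu,\ k\to-k)\,.
\end{equation}
The classical equations of motion replace $\slashed P$ by $im-\slashed h$ next to $q$, and by $im+\slashed h$ next to $\bar q$.

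The first order in $1/k$ is Eq.~(\ref{eq:T3}) with $\cA_\rho=A_\rho\equiv\bar q\gamma_\rho\gamma_5q$. With $t_{\alpha\beta}=i\bar q\gamma_\alpha P_\beta q$ and $t_{\alpha\alpha}=-m\bar qq$, the second order is
\begin{equation}
k^2\,\T^{(4)}_{\mu\nu}=4\left(n_\mu t_{\nu n}+n_\nu t_{\mu n}-\delta_{\mu\nu}t_{nn}\right)-2\left(t_{\mu\nu}+t_{\nu\mu}\right).
\end{equation}
This is Eq.~(\ref{eq:T4}) with $\cS=m\bar qq$, $\Theta_2=\Theta^q$ and $\Theta_L=\mathcal C=0$.

For the third order we write the propagator as half the anticommutator of $\slashed k+\slashed P+im$ with $[(k+P)^2+\Sigma+m^2]^{-1}$. Using $\{\slashed k,\Sigma\}=2i\tilde X_{k\delta}\gamma_\delta\gamma_5$, we find
\begin{align}
\T^{(5),q}_{\mu\nu}=-\frac{2i}{k^4}\,\bar q\Big\{&\epsilon_{\mu\alpha\nu\sigma}\gamma_\sigma\gamma_5
\left[4k_\alpha(n\cdot P)^2-\{P_\alpha,k\cdot P\}-k_\alpha(P^2+m^2)\right]\nonumber\\
&+i\epsilon_{\mu\alpha\nu\sigma}\tilde X_{k\alpha}\gamma_\sigma-2im\,\gamma_{\mu\nu}\,k\cdot P\Big\}q\,.\label{eq:T5q}
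\end{align}
Such tree-level terms are familiar from polarized scattering~\cite{SV} and, with total derivatives, from off-forward reactions~\cite{BM}. For the HLbL they must be supplemented by operators without quark fields, which contribute at the same order.

\subsection{Dimension $D=5$: field strength operators}

These operators contain two field strengths and one derivative. Their coefficients can therefore be computed for $m=0$ and an abelian field, restoring the color trace at the end.

In the background field, the connected part of the current product is
\begin{equation}\label{eq:loop}
-\Tr\gamma_\mu S(x)\gamma_\nu S(-x)\,,\qquad 2\pi^2S(x)=\slashed v+\slashed w\gamma_5\,.
\end{equation}
Here $S(x)$ is the propagator from $y-x/2$ to $y+x/2$ with the straight Wilson line removed. We split it into a singular and a regular part, in the spirit of Ref.~\cite{BB}. The Taylor coefficients of the regular part are the renormalized quark operators. For example, the regular parts of $v$ and $w$ at $x=0$ are $-\frac{\pi^2}{2}\bar q\gamma q$ and $\frac{\pi^2}{2}A$.

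Terms with one regular factor give Eq.~(\ref{eq:tree}). Terms with two regular factors are smooth and do not contribute at large $k$. It remains to find the terms with two singular factors.

The heat-kernel expansion~\cite{Vass} gives the singular part as
\begin{equation}\label{eq:had}
2\pi^2S=\frac{\slashed x}{x^4}-\frac{\slashed Da_0}{2x^2}+\frac{\slashed x\,a_1}{4x^2}
+L\left(\frac{\slashed Da_1}{8}-\frac{\slashed x\,a_2}{16}-\frac{x^2\slashed Da_2}{32}\right)+\dots\,,
\end{equation}
where $L=\ln(x^2\mu^2/4)+2\gamma_E$. We take all fields at $y$ and write $\dot X=x\cdot\partial X$. The covariant derivative at the first endpoint is then $D=\nabla+\Delta$, with
\begin{equation}
\nabla_\alpha=\frac{\partial}{\partial x_\alpha}-\frac{i}{12}\dot X_{x\alpha}+\dots\,,\qquad
\Delta_\alpha=\frac12\partial_\alpha-\frac i2X_{x\alpha}+\dots\,.
\end{equation}
At the second endpoint it is $-\nabla+\Delta$. The recursion $(j+x\cdot D)a_j=(D^2-\Sigma)a_{j-1}$ with $a_0=1$ gives
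\begin{align}
a_1&=-\Sigma+\tfrac i6\,x\cdot I-\tfrac1{12}X_{x\alpha}X_{x\alpha}+\dots\,,\nonumber\\
a_2&=\tfrac12\Sigma^2-\tfrac1{12}X^2+\tfrac1{12}[\dot\Sigma,\Sigma]+\tfrac i6X_{x\alpha}\partial_\alpha\Sigma-\tfrac i6(x\cdot I)\Sigma+\dots\,.
\end{align}
The omitted terms either have dimension above five, or are linear in $X$ with at least two derivatives. Neither kind contributes here.

We introduce
\begin{equation}
N=\tr X_{\alpha\beta}\tilde X_{\alpha\beta}\,,\qquad R_\rho=\tr\tilde X_{\rho\gamma}I_\gamma\,,\qquad
U_\rho=i\,\bar q\tilde X_{\rho\gamma}\gamma_\gamma q\,.
\end{equation}
Inserting the $a_j$ in Eq.~(\ref{eq:had}), the singular terms, labelled by their dimension, are
\begin{align}
v^{(0)}_\beta&=\frac{x_\beta}{x^4}\,,&
v^{(3)}_\beta&=\frac{i}{24}\left(\frac{\dot X_{x\beta}+x_\beta\,x\cdot I}{x^2}-L\,I_\beta\right),\nonumber\\
w^{(2)}_\beta&=-\frac{i\tilde X_{x\beta}}{4x^2}\,,&
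v^{(4)}_\beta&=\frac{L\,\tau_{\beta x}}{24}-\frac{x_\beta\tau_{xx}}{48x^2}\,,\qquad
w^{(5)}_\beta=L\,Z_\beta\,,\label{eq:sing}
\end{align}
where
\begin{equation}\label{eq:Z}
Z_\beta=\frac{1}{96}\left(X_{x\gamma}\partial_\gamma\tilde X_{x\beta}-\tilde X_{x\gamma}\dot X_{\gamma\beta}-x\cdot I\,\tilde X_{x\beta}\right)
-\frac{x^2}{768}\partial_\beta N-\frac{x^2}{192}R_\beta\,.
\end{equation}

We define the renormalized operators by subtracting exactly these expressions. For the vector current and for $\Theta^q$ this is the $\overline{\rm MS}$ scheme. Indeed, their logarithms come from $a_1$, which does not depend on the space-time dimension. In $4-2\epsilon$ dimensions its coefficient $L$ becomes $L+1/\epsilon-\gamma_E+\ln4\pi$.

The product of two singular parts in Eq.~(\ref{eq:loop}) now gives
\begin{equation}\label{eq:T5X}
\T^{(5),X}_{\mu\nu}=\frac{2}{\pi^4}\,\epsilon_{\mu\alpha\nu\beta}\int d^4x\,e^{-ikx}\,
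\tr\!\left(v^{(0)}_\alpha w^{(5)}_\beta-v^{(3)}_\alpha w^{(2)}_\beta\right),
\end{equation}
with the color trace taken once on each pair of field strengths. All integrals follow from
\begin{equation}\label{eq:FT}
\int d^4x\,e^{-ikx}H_l(x)(x^2)^s=(-i)^l\pi^2\,2^{2s+l+4}\,\frac{\Gamma(s+l+2)}{\Gamma(-s)}\,\frac{H_l(k)}{(k^2)^{s+l+2}}
\end{equation}
and its $s$-derivative, where $H_l$ is a harmonic polynomial of degree $l$. The sum of Eqs.~(\ref{eq:T5q}) and (\ref{eq:T5X}) is the full $D=5$ term at lowest order in $\alpha_s$.

\subsection{Dimension $D=5$: the axial-vector component}

The part of $\T^{(5)}$ that will enter $a_\mu$ is
\begin{equation}\label{eq:Bdef}
\cB_\rho=\frac{ik^2}{3}\left\langle\epsilon_{\mu k\nu\rho}\,\T^{(5)}_{\mu\nu}\right\rangle.
\end{equation}
It is normalized so that it shifts $\cA\to\cA+\cB/k^2$ in Eq.~(\ref{eq:T3}). Averaging Eq.~(\ref{eq:T5q}) gives
\begin{equation}
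\cB_\rho=\tfrac13U_\rho+\bar q\left[-\left(\tfrac59P^2+m^2\right)\gamma_\rho\gamma_5+\tfrac19\{P_\rho,\slashed P\}\gamma_5
-\tfrac{im}{3}\epsilon_{\mu\alpha\nu\rho}\gamma_{\mu\nu}P_\alpha\right]q\,.
\end{equation}
The classical equations of motion and $\slashed P^2=P^2+\Sigma$ imply
\begin{gather}
\bar q\,P^2\gamma_\rho\gamma_5\,q=-(m^2+h^2)A_\rho-U_\rho\,,\qquad
\bar q\{P_\rho,\slashed P\}\gamma_5q=0\,,\nonumber\\
\epsilon_{\mu\alpha\nu\rho}\,\bar q\gamma_{\mu\nu}P_\alpha q=-2imA_\rho-2h_\rho\,\bar q\gamma_5q\,.
\end{gather}
The classical result is therefore
\begin{equation}\label{eq:Bcl}
\cB^{\rm cl}_\rho=\tfrac89U_\rho-\tfrac5{36}\partial^2A_\rho-\tfrac{10}9m^2A_\rho+\tfrac13m\,\partial_\rho(\bar q\gamma_5q)\,.
\end{equation}
The coefficient $8/9$ agrees with Ref.~\cite{NSVVZ}.

Multiples of $\partial_\rho N$ and $R_\rho$ must be added. They come from Eq.~(\ref{eq:T5X}) and from anomalous terms in the equations of motion of the renormalized operators. Their coefficients are independent of $m$. We obtain both sources together by applying the massless Dirac equation at both ends of the \emph{full} propagator. For $x\ne0$ this gives
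\begin{equation}\label{eq:dirac}
\nabla\cdot w=\Delta\cdot w=0\,,\qquad
\nabla_\alpha w_\beta-\nabla_\beta w_\alpha=-\epsilon_{\alpha\beta\gamma\delta}\Delta_\gamma v_\delta\,,
\end{equation}
and the same with $v\leftrightarrow w$. These are the Wigner-function equations of Ref.~\cite{VGE} in position space. At dimension four they yield the anomaly, $\partial\cdot A=N/(8\pi^2)$. They also fix the antisymmetric linear term in $v_\delta$ to be $-\frac{\pi^2}{8}\epsilon_{x\delta\mu\nu}\partial_\mu A_\nu$.

At dimension five, let $r=|x|$, $f_\beta=\langle w_\beta\rangle$ and $g_\beta=\langle x_\beta\,x\cdot w\rangle/x^2$. We multiply the equation $\nabla\cdot w=0$ by $x_\beta$, contract the last equation in (\ref{eq:dirac}) with $x_\alpha$, and average. We use
\begin{equation}
\left\langle\frac{\partial Y}{\partial x_\alpha}\right\rangle=\frac{1}{r^3}\,\partial_r\left(r^2\langle x_\alpha Y\rangle\right),\qquad
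\left\langle x_\beta\dot X_{x\alpha}\tilde X_{x\alpha}\right\rangle=\frac{x^4}{24}\left(R_\beta+\frac34\partial_\beta N\right).
\end{equation}
Suppressing the free index, the result is
\begin{align}
(r\partial_r+4)g-f&=\frac{x^2}{1152}\left(R+\frac34\partial N\right),\\
(r\partial_r+1)f-(r\partial_r+4)g&=\frac{\pi^2x^2}{32}\left(\partial\,\partial\cdot A-\partial^2A\right)
-\frac{ix^2}{2}\left\langle\tilde X^{\perp x}v\right\rangle\nonumber\\
&=x^2\left(\frac{\pi^2}{8}U-\frac{\pi^2}{32}\partial^2A+\frac{5}{1536}\partial N+\frac{5-12L}{1152}R\right).
\end{align}
The homogeneous solutions scale as $r^0$ and $r^{-4}$, so the solution of degree two is unique. It has
\begin{equation}\label{eq:fg}
\frac{f-g}{x^2}=\frac{5\pi^2}{96}U-\frac{5\pi^2}{384}\partial^2A+\frac{7}{4608}\partial N+\frac{7-5L}{1152}R\,.
\end{equation}
The other product we need involves the full dimension-three part of $v$,
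\begin{equation}\label{eq:vw}
-\left\langle x\cdot v\;w^{(2)}\right\rangle=\frac{\pi^2}{32}U+\frac{1-L}{384}R\,.
\end{equation}

Let $Y_\rho$ be the sum of Eqs.~(\ref{eq:fg}) and (\ref{eq:vw}). The axial-vector component of the current product is $8\epsilon_{\mu x\nu\rho}Y_\rho/(3\pi^4x^2)$. By Eq.~(\ref{eq:FT}), $\cB=32Y/(3\pi^2)$ with $L$ replaced by $1-\ell$. The terms in $U$ and $\partial^2A$ reproduce Eq.~(\ref{eq:Bcl}), and altogether
\begin{equation}\label{eq:B}
\boxed{\;\cB_\rho=\sum_qe_q^2\left[\cB^{\rm cl}_\rho+\frac{7}{432\pi^2}\,\partial_\rho N+\frac{1+4\ell}{54\pi^2}\,R_\rho\right].\;}
\end{equation}

\section{The corner contribution to $a_\mu^{\rm HLbL}$}
\label{sec:amu}

\subsection{Matrix elements on the muon line}

The muon tensor is exactly the tree expression (\ref{eq:tree}), so the classical results above apply to it. Let $V=2p\cdot\xi-\slashed Q\slashed\xi$. Attaching the soft photon to either muon leg gives
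\begin{equation}
\bar\psi\,\Gamma(P)\,\psi\;\to\;\Tr\varrho\left[\frac{\Gamma(p-h)\,V}{Q^2-2p\cdot Q}+\frac{V\,\Gamma(p+h)}{Q^2+2p\cdot Q}\right].
\end{equation}
The photon can also be absorbed at the operators $t'$ and $U'$. Those terms are proportional to $\Tr\gamma_\alpha\varrho=0$, so in particular $U'=0$. With $c=u\cdot Q/|Q|$ and $\Phi=(1+4m_\mu^2c^2/Q^2)^{-1}$, the traces give
\begin{align}
A'_\beta&=\frac{8m_\mu\Phi}{Q^2}\left[u\cdot\xi\,\tilde F_{u\beta}+\frac{u\cdot Q}{Q^2}\left(\xi_\beta\tilde F_{uQ}-Q_\beta\tilde F_{u\xi}\right)\right],\nonumber\\
t'_{\alpha\beta}&=-\frac{4im_\mu\Phi}{Q^2}\,\epsilon_{\alpha Q\xi\gamma}\tilde F_{u\gamma}\,u^{\perp Q}_\beta\,.
\end{align}
The averages over $u$ are $\langle\Phi\rangle=\zeta$ and $\langle c^2\Phi\rangle=\zeta^2/4$, where we define
\begin{equation}\label{eq:K}
\zeta=\frac{2}{1+\sqrt{1+4m_\mu^2/Q^2}}\,,\qquad K_L=\zeta(2+\zeta)\,,\qquad K_T=\zeta(4-\zeta)\,.
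\end{equation}
Therefore
\begin{align}
A'&=-\frac{2m_\mu}{3Q^2}\left(2K_LE^L+K_TE^T\right),\qquad
t'_{\alpha\beta}=-\frac{im_\mu K_T}{3Q^2}\left(\delta^{\perp Q}_{\alpha\beta}F_{Q\xi}-F_{Q\alpha}\xi_\beta\right),\nonumber\\
\cB'&=\left(\tfrac5{36}Q^2-\tfrac{10}9m_\mu^2\right)A'-\tfrac16\,Q\,(Q\cdot A')\,.\label{eq:mu}
\end{align}
The last line is Eq.~(\ref{eq:Bcl}) combined with $\partial\cdot A'=2m_\mu\bar\psi\gamma_5\psi$. Finally, $\cS'=-t'_{\alpha\alpha}$, and $\Theta'$ is the symmetric traceless part of $t'$.

\subsection{Cancellation at leading power}

The term $\T^{(D)}_{\mu\nu}\T'^{(D')}_{\mu\nu}$ in Eq.~(\ref{eq:sym}) scales as $|k|^{4-D-D'}$, and both $D$ and $D'$ are at least three. The leading power thus comes from $D=D'=3$ alone. By Eq.~(\ref{eq:parity}), every term with $D+D'$ odd is the contraction of a symmetric with an antisymmetric tensor, and vanishes. The photon propagators are even in $k$.

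It follows that the leading power of the symmetrized integrand contains only $\cA$, and that corrections come in integer powers of $1/k^2$, up to logarithms. This holds at each angle, to all orders in $\alpha_s$ and for massive quarks. The symmetrized integrand does not depend on the tensor basis. Any other $D=4$ form factor that appears at the leading power in a particular basis must therefore cancel in the sum. This proves the cancellation found in Ref.~\cite{BHR2} in general.

\subsection{Next-to-leading power}

The next power receives the terms $(D,D')=(5,3),(3,5),(4,4)$. It also receives the correction to the $(3,3)$ term from the propagators,
\begin{equation}\label{eq:33}
\frac{\T^{(3)}_{\mu\nu}\T'^{(3)}_{\mu\nu}}{(k+h)^2(k-h)^2}=\frac{8}{k^6}\left(\cA\cdot A'-n\cdot\cA\;n\cdot A'\right)
\left(1+\frac{4(n\cdot h)^2-2h^2}{k^2}+\dots\right).
\end{equation}
We average over $n$. In units of $6/k^8$, the three contributions are
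\begin{align}
(3,3):&\quad-\tfrac89h^2\,\cA\cdot A'-\tfrac49\,h\cdot\cA\;h\cdot A'\,,\nonumber\\
(5,3)+(3,5):&\quad\cB\cdot A'+\cA\cdot\cB'\,,\nonumber\\
(4,4):&\quad\tfrac23\left(h^2\cA\cdot A'-h\cdot\cA\;h\cdot A'\right)+2\,\cS\cS'+\tfrac{16}9\,\Theta_{\alpha\beta}\Theta'_{\alpha\beta}\,,\label{eq:pieces}
\end{align}
where
\begin{equation}
\Theta\equiv\Theta_2-\tfrac14\Theta_L\,.
\end{equation}

In the last line the average pairs only equal representations of $SO(4)$. This removes $\mathcal C$, which has no counterpart on the muon line. The first term in that line comes from $b\,b'$. For symmetric traceless $Y$ and $Y'$ we used $\langle Y_{nn}Y'_{nn}\rangle=Y_{\alpha\beta}Y'_{\alpha\beta}/12$. Contracting $Y'^{\perp n}+\delta^{\perp n}Y'_{nn}$ with $Y^{\perp n}+\delta^{\perp n}Y_{nn}$ then gives $\frac23Y_{\alpha\beta}Y'_{\alpha\beta}$ on average. Contracting it with $\delta^{\perp n}Y_{nn}$ gives one quarter of that.

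The sums over $F$ and $\xi$ are
\begin{equation}
\sum E^L\!\cdot E^L=3\,,\quad\sum E^T\!\cdot E^T=6\,,\quad\sum F_{Q\xi}^2=3Q^2\,,\quad\sum F_{Q\alpha}F_{Q\alpha}=9Q^2\,.
\end{equation}
Eqs.~(\ref{eq:ff}) and (\ref{eq:mu}) then give
\begin{gather}
\sum\cA\cdot A'=-\frac{m_\mu}{\pi^2Q^2}\left(K_LW_L+K_TW_T\right),\nonumber\\
\sum\cS\cS'=-\frac{m_\mu K_T}{2\pi^2}W_S\,,\qquad
\sum\Theta_{\alpha\beta}\Theta'_{\alpha\beta}=-\frac{m_\mu K_T}{6\pi^2}\left(5W_2+W_0\right).
\end{gather}
We insert these in Eq.~(\ref{eq:sym}) and multiply by three. The sum of the three corners is
\begin{equation}\label{eq:main}
\boxed{\;a_\mu^{\rm corners}=\frac{m_\mu^2}{4}\left(\frac\alpha\pi\right)^3\int\frac{dk^2}{k^4}\,\frac{dQ^2}{Q^2}
\left(K_L\,\Omega_L+K_T\,\Omega_T\right),\;}
\end{equation}
with
\begin{align}
\Omega_L={}&\left(1-\frac{40m_\mu^2+13Q^2}{36k^2}\right)W_L[\cA]+\frac{W_L[\cB]}{k^2}\,,\label{eq:OmL}\\
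\Omega_T={}&\left(1-\frac{40m_\mu^2-3Q^2}{36k^2}\right)W_T[\cA]+\frac{W_T[\cB]}{k^2}\nonumber\\
&+\frac{Q^2}{k^2}\left(W_S[\cS]+\frac{8}{27}W_0[\Theta]+\frac{40}{27}W_2[\Theta]\right).\label{eq:OmT}
\end{align}
The neglected terms are of relative order $1/k^4$, up to logarithms. No expansion in $m_\mu/Q$ or $\Lambda_{\rm QCD}/Q$ has been made. With $\cB$ defined by Eq.~(\ref{eq:Bdef}), the formula holds to all orders in $\alpha_s$.

The same two weights govern both powers. They are also the weights of $\omega_{L,T}$ in the electroweak contribution below the $Z$ mass~\cite{CMV}, since the leading hard exchange acts as a local product of two axial currents.

Eq.~(\ref{eq:main}) applies directly to regions defined by cuts on $Q_3^2$ and $Q_1^2+Q_2^2=2k^2+Q^2/2$. A cut on $Q_1+Q_2$ depends on $\cos\theta=n\cdot Q/|Q|$, but only at relative order $Q^2/k^2$. One then also needs the angular dependence of the leading term. By Eq.~(\ref{eq:33}), it is obtained by multiplying $W_L[\cA]$ by $\frac43\sin^2\theta$ and $W_T[\cA]$ by $\frac49(2+\cos^2\theta)$.

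\section{Perturbative regime}
\label{sec:pert}

\subsection{The massless quark loop}

We now compute the one-loop matrix elements directly, in units of $\cN$. The calculation uses neither $a_2$ nor Eq.~(\ref{eq:dirac}), so it also tests the new coefficients in Eq.~(\ref{eq:B}).

Let $A_\beta(x)=2w_\beta/\pi^2$ and $V_\beta(x)=-2v_\beta/\pi^2$ be the point-split currents. We insert the photon $\xi$ at a point $z$ between two propagators in the constant field. To first order in $F$ these contain only $v^{(0)}$, $w^{(2)}$ and the Wilson line. With $a=x/2-z$ and $b=-x/2-z$,
\begin{align}
A_\beta(x)&=-\int\frac{d^4z}{4\pi^4}\,e^{iQz}\left[\frac{2F_{ab}\,\epsilon_{\beta a\xi b}}{a^4b^4}
+\frac{B_\beta(a,b)}{a^2b^4}+\frac{B_\beta(b,a)}{a^4b^2}\right],\nonumber\\
V_\beta(x)&=-\int\frac{d^4z}{4\pi^4}\,e^{iQz}\left[\frac{2F_{ab}\,s_\beta}{a^4b^4}
+\frac{\epsilon_{\beta\gamma\xi b}\tilde F_{a\gamma}}{a^2b^4}-\frac{\epsilon_{\beta\gamma\xi a}\tilde F_{b\gamma}}{a^4b^2}\right].
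\end{align}
Here $B_\beta(a,b)=\tilde F_{a\beta}\,\xi\cdot b-\xi_\beta\tilde F_{ab}+b_\beta\tilde F_{a\xi}$ and $s_\beta=a_\beta\,\xi\cdot b+b_\beta\,\xi\cdot a-\xi_\beta\,a\cdot b$. The first line still contains the Wilson line of the photon $\xi$. It contributes $\tilde F_{x\beta}\,\xi\cdot x\,[1-(Q\cdot x)^2/24+\dots]/(2\pi^2x^2)$, which we remove.

One Feynman parameter $\sigma$ reduces the integrals to $G_j=\int_0^\infty dt\,t^{j-1}e^{-t\eta-Q^2/4t}$, with $\eta=\sigma(1-\sigma)x^2$. Setting $\lambda=L+\ln(Q^2/\mu^2)$ and $\lambda_\sigma=\lambda+\ln\sigma(1-\sigma)$, we need
\begin{equation}
G_1\simeq\frac1\eta+\frac{Q^2}{4}(\lambda_\sigma-1)\,,\qquad G_0\simeq-\lambda_\sigma\,,\qquad
G_{-1}\simeq\frac{4}{Q^2}+\eta(\lambda_\sigma-1)\,.
\end{equation}
After the $\sigma$ integration, through order $x^2$,
\begin{equation}
A_\beta(x)=\frac{2E^L_\beta+E^T_\beta}{4\pi^2}\left(1-\frac{(Q\cdot x)^2}{24}\right)
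-\frac{\epsilon_{\beta x\xi Q}F_{xQ}}{48\pi^2}+\frac{2}{\pi^2}\left(\lambda-\frac83\right)Z_\beta\,.
\end{equation}
The value at $x=0$ is the known $W_L=2W_T=2$, and the coefficient of the logarithm is Eq.~(\ref{eq:Z}). The order-$x^2$ term has the transverse average
\begin{equation}\label{eq:check}
\left\langle A^{\perp x}(x)\right\rangle=\frac{x^2Q^2}{96\pi^2}\left[\left(\frac56\lambda-\frac{139}{72}\right)(E^L+E^T)-\frac{13}{24}E^L\right].
\end{equation}

To compare with the OPE, insert in Eq.~(\ref{eq:fg}) the matrix elements
\begin{equation}\label{eq:RN}
R=-Q^2(E^L+E^T)\,,\qquad\partial N=-4Q^2E^L\,,\qquad
U=\frac{R}{12\pi^2}\left(\frac53-\ln\frac{Q^2}{\mu^2}\right).
\end{equation}
The last one contains the one-loop $\overline{\rm MS}$ vacuum polarization. Then $2(f-g)/\pi^2$ equals Eq.~(\ref{eq:check}), including both constants.

For the vector current, $x\cdot V(x)$ at order $x^2$ has the form $O_{xx}$ of Eq.~(\ref{eq:ff}), with $W_2=\frac{23}{36}-\frac\lambda3$ and $W_0=\frac89-\frac\lambda3$. By Eq.~(\ref{eq:sing}) its singular part is $(1-2L)\tau_{xx}/(24\pi^2)$, and $W_{0,1,2}[\tau]=4\pi^2$. Subtracting this part gives
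\begin{equation}
W_2[\Theta^q]=\frac{17}{36}-\frac13\ln\frac{Q^2}{\mu^2}\,,\qquad
W_0[\Theta^q]=\frac{13}{18}-\frac13\ln\frac{Q^2}{\mu^2}\,.
\end{equation}
Eq.~(\ref{eq:LO4}) adds $(\ell-1)/3$ to each of these and gives $W_S[\cS]=1/3$.

The scale $\mu$ cancels in Eqs.~(\ref{eq:OmL}) and (\ref{eq:OmT}), which become
\begin{align}
\Omega_L&=2-\frac{20m_\mu^2}{9k^2}-\frac{Q^2}{k^2}\left(\frac{8}{27}\ln\frac{k^2}{Q^2}+\frac{103}{81}\right),\nonumber\\
\Omega_T&=1-\frac{10m_\mu^2}{9k^2}+\frac{Q^2}{k^2}\left(\frac{8}{27}\ln\frac{k^2}{Q^2}+\frac{25}{81}\right).
\end{align}
For $Q\gg m_\mu$ one has $K_L=K_T=3$. The logarithms then cancel between the two channels,
\begin{equation}\label{eq:2681}
K_L\Omega_L+K_T\Omega_T=9\left(1-\frac{26}{81}\,\frac{Q^2}{k^2}\right).
\end{equation}

\subsection{Comparison with the exact longitudinal kernel}

To test the muon side, take $\T_{\mu\nu}\propto\epsilon_{\mu k\nu Q}$. In the basis of Ref.~\cite{CHPS} this corresponds to $\hat\Pi_1=-W_L/(2\pi^2k^2Q^2)$, which is weighted by the kernels $T_1$ and $T_2$ of that reference. In the corner, $T_1$ is of order $k^{-8}$ and can be dropped.

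Let $\chi$ be the cosine of the angle between $Q_1=k-h$ and $Q$. Let $\zeta_1$ be $\zeta$ evaluated at $Q_1^2$, and put $\beta=\zeta\zeta_1m_\mu^2/(|Q_1||Q|)$. Expanding the arctangent in the appropriately crossed $T_2$ gives
\begin{equation}
T_2=\frac{8(\chi^2-1)\zeta_1}{(k-h)^2(k+h)^2}\left[1+\zeta\left(\frac{2m_\mu^2}{Q^2}-1\right)
\left(1+\beta\chi+\frac{\beta^2}{3}(4\chi^2-1)+\dots\right)\right].
\end{equation}
Using $1-\zeta=\zeta^2m_\mu^2/Q^2$, its average is
\begin{equation}
\langle T_2\rangle=-\frac{6m_\mu^2K_L}{k^4Q^2}\left(1-\frac{40m_\mu^2+13Q^2}{36k^2}+\dots\right).
\end{equation}
The measure of Ref.~\cite{CHPS} is $\frac{\alpha^3}{12\pi}k^2dk^2\,Q^2dQ^2$ in our variables. This reproduces the normalization of Eq.~(\ref{eq:main}) and the first term of Eq.~(\ref{eq:OmL}) for every $m_\mu/Q$.

\subsection{Comparison with three-loop QED}

The scalar and tensor terms can be tested with a lepton loop of mass $M\gg m_\mu$. Its light-by-light contribution is known to contain~\cite{LR,KOPV}
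\begin{equation}\label{eq:LR}
-\frac{161}{3240}\left(\frac\alpha\pi\right)^3\frac{m_\mu^4}{M^4}\ln^2\frac{M^2}{m_\mu^2}\,.
\end{equation}
The double logarithm arises from the corner $m_\mu\ll Q\ll k\ll M$. There the loop reduces to the Euler-Heisenberg Lagrangian $-\kappa[4(X^2)^2-7N^2]$, with $\kappa=1/(5760\pi^2M^4)$.

Two derivatives of this Lagrangian with respect to the hard photon field give $\T$. Its two highest orders in $k$ have the structure of $\T^{(4)}$ and $\T^{(5)}$, with $\cA=\Theta_L=0$ and
\begin{equation}
\cS=-12\kappa k^4X^2\,,\qquad\Theta_2=44\kappa k^4\tau\,,\qquad\cB=-32\kappa k^4\partial N\,.
\end{equation}
Eqs.~(\ref{eq:OmL}) and (\ref{eq:OmT}) give
\begin{equation}
\Omega_L=512\,\pi^2\kappa k^2Q^2\,,\qquad
\Omega_T=\left(\tfrac{16}{9}\cdot176-192\right)\pi^2\kappa k^2Q^2=\tfrac{1088}{9}\,\pi^2\kappa k^2Q^2\,.
\end{equation}
We expand $K_L\simeq3-4m_\mu^2/Q^2$ and $K_T\simeq3-2m_\mu^2/Q^2$. The $1/Q^2$ terms make both integrals in Eq.~(\ref{eq:main}) logarithmic, and the ordered integration gives $\frac12\ln^2(M^2/m_\mu^2)$. The coefficient is
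\begin{equation}
-\frac{1}{8\cdot5760}\left(4\cdot512+2\cdot\frac{1088}{9}\right)=-\frac{161}{3240}\,,
\end{equation}
in agreement with Eq.~(\ref{eq:LR}).

\section{Nonperturbative regime}
\label{sec:np}

For $Q\sim\Lambda_{\rm QCD}$ the form factors are not calculable in perturbation theory. Several terms of Eq.~(\ref{eq:B}) nevertheless reduce to familiar functions.

The anomaly equation $\partial\cdot A=2m\bar q\gamma_5q+N/(8\pi^2)$ eliminates $N$, including its gluonic part. The matrix element of the photon part of $R$ is given exactly by Eq.~(\ref{eq:RN}). By the gluon equation of motion, the gluon part of $R$ is $\alpha_s$ times a quark-gluon operator. It thus belongs with the radiative corrections to Eq.~(\ref{eq:B}).

The photon part of $\sum_qe_q^2U_\rho$ is $i\tilde F_{\rho\gamma}\sum_qe_q^3\,\bar q\gamma_\gamma q$. Its field strength must be the constant one, because a constant field induces no vector current. What remains is a two-point function, defined by the linear response
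\begin{equation}
\sum_qe_q^3\,\bar q\gamma_\beta q\to iQ^2\,\Pi_3(Q^2)\,\xi_\beta\,.
\end{equation}
For all three flavors $e_q^3=\frac13e_q+\frac2{27}$. Hence $\Pi_3$ is one third of the $\overline{\rm MS}$ hadronic vacuum polarization, plus a singlet-octet correlator that vanishes for equal quark masses.

Let $U^G$ be the gluon part of $\sum_qe_q^2U$, and let $A$ now include the weight $\sum_qe_q^2$. At lowest order in $\alpha_s(k^2)$, with $\mu$ of order $|k|$,
\begin{align}
W_L[\cB]&=\frac89W_L[U^G]+\frac{Q^2}{108}W_L[A]-Q^2H+W_L[\cB^m]\,,\nonumber\\
W_T[\cB]&=\frac89W_T[U^G]+\frac{5Q^2}{36}W_T[A]-Q^2H+W_T[\cB^m]\,,\label{eq:np}
\end{align}
where
\begin{align}
H&=\frac{32\pi^2}{9}\,\Pi_3(Q^2)+\frac{2\cN}{27}(1+4\ell)\,,\nonumber\\
\cB^m_\rho&=\sum_qe_q^2\left[\frac{2}{27}m_q\,\partial_\rho(\bar q\gamma_5q)-\frac{10}{9}m_q^2\,\bar q\gamma_\rho\gamma_5q\right].
\end{align}
These relations hold for any $Q^2\ll k^2$ and include the flavor singlet.

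In the chiral limit, the power correction therefore needs four functions besides $\omega_{L,T}$ and the vacuum polarization. There is one for each channel exchanged with momentum $Q$:
\begin{center}
\begin{tabular}{c|cccc}
$J^{PC}$&$0^{-+}$&$1^{++}$&$0^{++}$&$2^{++}$\\\hline
function&$W_L[U^G]$&$W_T[U^G]$&$W_S[\cS]+\frac8{27}W_0[\Theta]$&$W_2[\Theta]$
\end{tabular}
\end{center}
The form factor $W_1$, which is proportional to $\omega^{D,4}=\omega^{D,5}$ of Ref.~\cite{BHR1}, is absent at this order too. The reason is that $t'$ in Eq.~(\ref{eq:mu}) is transverse to $Q$.

For the octet, the longitudinal form factors at $Q^2\to0$ are given by the Goldstone poles. Hence $W_L[U^G]\to-\delta^2W_L[A]$, where $-\delta^2$ is the ratio of the pion matrix elements of $U^G$ and $A$. The constant $\delta^2$ is the twist-four parameter of Ref.~\cite{NSVVZ}.

\section{Conclusions}
\label{sec:concl}

We have carried the OPE of the HLbL tensor in the Melnikov-Vainshtein regime to dimension five, one order beyond Refs.~\cite{BHR1,BHR2}. Expanding the muon line in the same way gives the corner contribution to $a_\mu^{\rm HLbL}$ through next-to-leading power, Eqs.~(\ref{eq:main})--(\ref{eq:OmT}). Scalar and tensor exchanges, the twist-four operator and the vacuum polarization first enter at this order.

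The leading power depends only on $\omega_L$ and $\omega_T$, to all orders in $\alpha_s$ and for massive quarks. Its coefficients are those of Eq.~(\ref{eq:Bj}). For orientation, at $\alpha_s/\pi=0.1$ the nonsinglet coefficient moves from $0.90$ at one loop to $0.83$ at four loops. At $Q=|k|/2$ the quark-loop power correction in Eq.~(\ref{eq:2681}) is $-8\%$.

The $D=5$ coefficients were derived only at lowest order in $\alpha_s$, and we have not projected them on the individual $\hat\Pi_i$. A numerical update of $a_\mu^{\rm HLbL}$ requires the four functions of Sec.~\ref{sec:np} and is not attempted here. They are built from three-point functions of a single momentum, which could be determined dispersively or on the lattice.

\end{document}
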